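# A short proof of convergence for the Willmore flow with prescribed isoperimetric ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rupp's theorem that the Willmore flow with prescribed isoperimetric ratio $\sigma$ converges for spheres of energy at most $\min\{4\pi/\sigma,8\pi\}$. The proof needs no localized energy estimates, lifespan theorem, removability of singularities or classification of Willmore spheres. Curvature concentration is excluded by applying Willmore's inequality $\mathcal W\ge4\pi$ to an auxiliary conformal map into $\mathbb R^4$.

## 1. Introduction

Let $f$ be an immersion of an oriented surface in $\mathbb R^3$. Denote by $g$, $\mu$ and $\nu$ its metric, area measure and unit normal, and put
$$A=\langle\nabla^2f,\nu\rangle,\qquad H=\operatorname{tr}A,\qquad A^0=A-\tfrac12Hg,\qquad \mathcal E=\Delta H+|A^0|^2H .$$
Integrals and $L^p$ norms are taken with respect to $\mu$. For a closed surface, set
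$$\mathcal W=\frac14\int H^2,\quad \mathcal W_0=\int|A^0|^2,\quad \mathcal A=\int 1,\quad \mathcal V=-\frac13\int\langle f,\nu\rangle,\quad \mathcal I=\frac{36\pi\mathcal V^2}{\mathcal A^3}.$$
The *isoperimetric Willmore flow* is
$$\partial_tf=\xi\nu,\qquad \xi=-\mathcal E+\ell\,(H-h),\qquad h=\frac{2\mathcal A}{3\mathcal V},\qquad \ell=\frac{\int\mathcal E\,(H-h)}{\int(H-h)^2}.\tag{1}$$
This is the flow of [R1], where the multiplier is written as $\lambda=\ell\mathcal A/3$.

**Theorem 1.** *Let $f_0:S^2\to\mathbb R^3$ be a smooth immersion with $\mathcal I(f_0)=\sigma\in(0,1)$ and $\mathcal W(f_0)\le\min\{4\pi/\sigma,8\pi\}$. Then (1) has a unique maximal smooth solution with initial value $f_0$. It exists for all $t\geq 0$ and satisfies $\mathcal I\equiv\sigma$. As $t\to\infty$, it converges smoothly to an immersion $f_\infty$ with $\mathcal I(f_\infty)=\sigma$ and*
$$\Delta H+|A^0|^2H-\lambda_1H-\lambda_2=0\qquad\text{for some constants }\lambda_1\ne0,\ \lambda_2\ne0 .$$

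### Previous work

Theorem 1, with convergence after reparametrization, is due to Rupp [R1]. His proof adapts the theory of Kuwert and Schätzle [KS1, KS2, KS3] and has three stages.

1. Localized energy estimates of all orders give a lifespan theorem and a limit of rescaled flows.
2. A noncompact limit is excluded by inversion, the removability theorem for point singularities [KS3], and Bryant's classification of Willmore spheres [Bry].
3. A compact limit gives convergence, by a Łojasiewicz–Simon inequality on Banach submanifolds [R2] and a stability lemma modelled on [CFS].

I know of no other proof. Rupp, Scharrer and Schlierf [RSS] follow the same scheme for the Canham–Helfrich flow. For the Dirichlet problem, Blatt and Schlierf [BS] replace the localized energy estimates by isothermal atlases and maximal regularity. They still use a lifespan theorem, removability and Bryant's classification.

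### What is new

Each of the three stages is replaced by a shorter argument.

1. One global energy inequality and the running maximum of $\mathcal A\|A\|_\infty^2$ replace the localized theory (Section 5). We take limits only of single time slices.
2. An elementary rigidity argument replaces both removability and classification (Section 3). A genus zero Willmore surface with suitable integrability has an associated weakly conformal map to $\mathbb R^4$. Its first component is $H$, and its Willmore energy is at most $\frac12\int|A^0|^2$. If $\int|A^0|^2<8\pi$, this energy is below $4\pi$, so the map is constant.
3. The ordinary Łojasiewicz–Simon inequality is applied to the Lagrangian, with the multiplier as an extra variable (Section 6). No stability lemma is needed, and the flow converges without reparametrization.

Several ingredients are borrowed. The conformal map is the one-step Bäcklund transform of [BFLPP]; to my knowledge, its use here is new. Lemma 2 is a form of the monotonicity formula of Simon [S2], see also [LY]. Lemma 5 is Rupp's estimate for the multiplier, and the computation in Lemma 6 is an unlocalized version of one in [KS2]. All of these are proved below. The last step is Simon's convergence argument [S1], combined with interpolation as in [HM].

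## 2. Standard tools

For immersed spheres, the Gauss–Bonnet theorem gives
$$\mathcal W_0=2\mathcal W-8\pi,\qquad \int|A|^2=2\mathcal W_0+8\pi .\tag{2}$$
In particular, $\mathcal W\le 8\pi$ is equivalent to $\mathcal W_0\le8\pi$. Under any normal variation $\partial_tf=\xi\nu$,
$$\partial_tg=-2\xi A,\qquad \partial_tA=\nabla^2\xi-\xi A^2,\tag{3}$$
$$\mathcal A'=-\int H\xi,\qquad \mathcal W_0'=\int\mathcal E\xi,\qquad(\log\mathcal I)'=\frac3{\mathcal A}\int(H-h)\xi .\tag{4}$$
The quantities $\mathcal I$, $\ell$ and $\xi\nu$ in (1) do not depend on the orientation.

Besides linear elliptic and parabolic theory, we use four general facts.

**(T1) Interpolation** [H, Corollaries 12.6 and 12.7]. Let $S$ be a tensor on a closed Riemannian surface and let $1\le i\le k$. Then, with constants independent of the metric,
$$\|\nabla^iS\|_{2k/i}\le C\|S\|_\infty^{1-i/k}\|\nabla^kS\|_2^{i/k},\qquad \|\nabla^iS\|_2\le C\|S\|_2^{1-i/k}\|\nabla^kS\|_2^{i/k}.$$

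**(T2) Local graphs** [L]. On a closed immersed surface with $|A|\le\Lambda$, each point is the centre of a graph of slope at most $1$ over a tangent disc of radius $c/\Lambda$. The embeddings $W^{1,2}\subset L^4$ and $W^{1,4}\subset L^\infty$ on these discs, together with $|\nabla|S||\le|\nabla S|$, give
$$\|S\|_\infty\le C(\Lambda)\big(\|S\|_2+\|\nabla S\|_2+\|\nabla^2S\|_2\big)$$
for every tensor $S$.

**(T3) Compactness** ([L], [Bre, Theorem 1.3]). Let $f_k:S^2\to\mathbb R^3$ be immersions with $0\in f_k(S^2)$. Suppose that $\|\nabla^mA_k\|_\infty\le C_m$ for all $m\ge0$, and $\mu_k(\{|f_k|<R\})\le C(R)$ for all $R$. Then a subsequence converges to a proper immersion $f:M\to\mathbb R^3$ of a surface without boundary, which satisfies the same bounds.

Precisely, there are an exhaustion of $M$ by open sets $\Omega_k$ and diffeomorphisms $\phi_k:\Omega_k\to\{|f_k|<k\}$ such that $\sup_{\Omega_k}|f_k\circ\phi_k-f|\to0$ and $f_k\circ\phi_k\to f$ locally smoothly. If the areas are bounded, then so are the diameters, by (T2), and hence $M\cong S^2$.

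**(T4) Łojasiewicz–Simon inequality** ([S1], in the form [FM, Theorem 2]). Let $X$ be a Banach space embedded continuously and densely in a Hilbert space $Y$. Let $F$ be a $C^2$ function near $x_*\in X$ with $F'(x)v=\langle G(x),v\rangle_Y$, where $G$ is a real analytic map into $Y$. Suppose that $G(x_*)=0$ and that $G'(x_*):X\to Y$ is Fredholm of index zero. Then there are $\theta\in(0,\frac12]$ and $C$ such that
$$|F(x)-F(x_*)|^{1-\theta}\le C\|G(x)\|_Y\qquad\text{for all $x$ near $x_*$ in $X$.}$$

## 3. Rigidity

In this section $M$ is a connected oriented Riemannian surface without boundary.

We call $M$ *planar* if every compact subset has a neighbourhood diffeomorphic to an open subset of $S^2$. We call $M$ *parabolic* if there are compactly supported Lipschitz functions $0\le\eta_j\le1$ such that $\|\nabla\eta_j\|_2\to0$ and, on each compact set, $\eta_j=1$ for large $j$. Closed surfaces are parabolic.

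**Lemma 2 (Willmore's inequality).** *Let $M$ be parabolic. Let $q:M\to\mathbb R^n$ be smooth, with $dq\in L^2$ and $\langle dq,dq\rangle=s^2g$ for a function $s\ge0$. Put $U=\{s>0\}$ and assume that*
$$w(q):=\int_U\frac{|\Delta q|^2}{4s^2}<\infty .$$
*Then, for all $z\in\mathbb R^n$ and $r>0$,*
$$\int\frac{4r^2s^2}{(r^2+|q-z|^2)^2}\le w(q).\tag{5}$$
*If $U\neq\emptyset$, then $w(q)\ge4\pi$. If $w(q)=4\pi$, then $(\nabla^2q)^\perp=\frac12g\,\Delta q$ on $U$, where $\perp$ denotes the component normal to the image of $dq$.*

*Proof.* Let $\rho=r^2+|q-z|^2$. On $U$ the map $q$ is a conformal immersion, so $\Delta q$ is normal. Hence
$$\Delta\rho=4s^2+2\langle(q-z)^\perp,\Delta q\rangle,\qquad|\nabla\rho|^2=4s^2\big(\rho-r^2-|(q-z)^\perp|^2\big).$$
Completing the square gives
$$\Delta\log\rho=\frac{4r^2s^2}{\rho^2}+\left|\frac{2s(q-z)^\perp}{\rho}+\frac{\Delta q}{2s}\right|^2-\frac{|\Delta q|^2}{4s^2}\qquad\text{on }U.$$
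Outside $U$ we have $\nabla\rho=0$, so $\Delta\log\rho=0$ almost everywhere there. Since $|\nabla\log\rho|\le s/r\in L^2$, integration by parts gives $\int\eta_j\Delta\log\rho\to0$. Therefore
$$\int\frac{4r^2s^2}{\rho^2}+\int_U\left|\frac{2s(q-z)^\perp}{\rho}+\frac{\Delta q}{2s}\right|^2\le w(q),$$
which proves (5).

Now take $z=q(p)$ with $p\in U$, and let $r\to0$. Rescale normal coordinates at $p$ by $r/s(p)$. By Fatou's lemma, the lower limit of the first integral is at least
$$\int_{\mathbb R^2}\frac{4\,dx}{(1+|x|^2)^2}=4\pi .$$
Thus $w(q)\ge4\pi$.

If equality holds, the second integral tends to zero for every $p\in U$. By Fatou's lemma and continuity,
$$\Delta q(x)=4s(x)^2\,\frac{(q(p)-q(x))^\perp}{|q(p)-q(x)|^2}\qquad\text{for all }x,p\in U\text{ with }q(x)\ne q(p),$$
where $\perp$ is taken at $x$. Let $p\to x$ along a geodesic with unit direction $v$. Taylor's formula gives $\Delta q=2\,\nabla^2q(v,v)^\perp$, as claimed. ∎

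For an immersion $f$ of a closed surface, (5) with $q=f$ and $z=0$ gives the area bound
$$\mu(\{|f|<r\})\le\mathcal W(f)\,r^2 .\tag{6}$$

Identify $\mathbb R^3$ with the imaginary quaternions in $\mathbb H=\mathbb R^4$. For an isometric immersion $f:M\to\mathbb R^3$, let $J$ be the positive rotation by $90^\circ$ on $TM$. Then $df\circ J=\nu\,df$, with the quaternion product.

**Lemma 3.** *Let $M$ be parabolic, and let $f:M\to\mathbb R^3$ be an isometric immersion with $\int|A^0|^2\le8\pi$. Let $q:M\to\mathbb H$ be smooth, with $dq\in L^2$ and*
$$dq\circ J=-\nu\,dq.\tag{7}$$
*If $dq(p)\ne0$, then $\int|A^0|^2=8\pi$ and $H(p)=0$.*

*Proof.* At a given point choose unit principal directions $e_1$ and $e_2=Je_1$, with principal curvatures $\kappa_1,\kappa_2$. Regard them as vectors in $\mathbb R^3$, and let subscripts on $q$ and $\nu$ denote covariant derivatives. Then
$$\nu_i=-\kappa_ie_i,\qquad \nu e_1=e_2,\qquad \nu e_2=-e_1,\qquad \nu^2=-1.$$
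Since $1,\nu,e_1,e_2$ is an orthonormal basis of $\mathbb H$, the vectors $q_1$, $q_2=-\nu q_1$, $e_1q_1$, $e_2q_1$ are orthogonal and have the same length $s$. In particular, $\langle dq,dq\rangle=s^2g$.

As $J$ is parallel, differentiating (7) gives
$$q_{12}=\kappa_1e_1q_1-\nu q_{11},\qquad q_{22}=\kappa_2e_2q_1-\nu q_{12}.\tag{8}$$
Substituting the first equation into the second yields $\Delta q=(\kappa_2-\kappa_1)e_2q_1$. Hence
$$w(q)=\frac14\int_U(\kappa_1-\kappa_2)^2=\frac12\int_U|A^0|^2\le4\pi .$$

If $dq(p)\ne0$, Lemma 2 forces equality. So $\int|A^0|^2=8\pi$, and at $p$ we have $q_{12}^\perp=0$ and $q_{11}^\perp=\frac12\Delta q$. Left multiplication by $\nu$ preserves both the tangent plane and the normal plane of $q$. The normal part of the first equation in (8) is therefore
$$0=\kappa_1e_1q_1-\tfrac12(\kappa_2-\kappa_1)\nu e_2q_1=\tfrac12H\,e_1q_1 .$$
Thus $H(p)=0$. ∎

**Proposition 4.** *Let $M$ be planar and parabolic, and let $f:M\to\mathbb R^3$ be an isometric immersion with $\int|A^0|^2\le8\pi$. Assume one of the following:*

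*(a) $H$ is constant;*

*(b) $\mathcal E=0$ and $|\nabla H|+|H||A^0|\in L^2$.*

*Then either $A^0\equiv0$, or $H\equiv0$ and $\int|A^0|^2=8\pi$. In particular, if $M=S^2$, then $f$ parametrizes a round sphere and $\mathcal I(f)=1$.*

*Proof.* Regard $A^0$ as an endomorphism of $TM$. It anticommutes with $J$, so the one-form $\beta=df\circ A^0$ satisfies $\beta\circ J=-\nu\beta$.

(a) The map $q=\nu+\frac12Hf$ has $dq=-\beta\in L^2$. Lemma 3 gives the conclusion.

(b) Put $\alpha=\nu\,dH+H\beta$. The Codazzi equation $\operatorname{div}A^0=\frac12\nabla H$ gives
$$\operatorname{div}\alpha=\mathcal E\nu+df\big(-A\nabla H+A^0\nabla H+\tfrac12H\nabla H\big)=\mathcal E\nu=0 .$$
This is the divergence form of the Willmore equation, cf. [Ri]. It says that $\alpha\circ J$ is closed. Hence
$$\omega=dH+\alpha\circ J$$
is a closed $\mathbb H$-valued one-form in $L^2$ with real part $dH$. From $\omega=dH+\nu\,dH\circ J-H\nu\beta$ we get
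$$\omega\circ J=dH\circ J-\nu\,dH-H\beta=-\nu\omega .$$

We claim that $\omega$ is exact. Every smooth simple closed curve $\Gamma$ separates $M$. Otherwise another closed curve would cross it transversally exactly once, which is impossible in $S^2$. So $\Gamma$ bounds a domain $D\subset M$, possibly noncompact. By Stokes' theorem, for large $j$,
$$\Big|\int_\Gamma\omega\Big|=\Big|\int_Dd\eta_j\wedge\omega\Big|\le\|\nabla\eta_j\|_2\|\omega\|_2\longrightarrow0 .$$
Simple closed curves generate $H_1(M)$, so $\omega=dq$ for a smooth map $q:M\to\mathbb H$.

By Lemma 3, $H$ vanishes wherever $dH\ne0$. Thus $d(H^2)=0$, so $H$ is constant and (a) applies.

The last assertion holds because a closed surface is never minimal, and a totally umbilic immersed sphere is round. ∎

## 4. The flow and its multiplier

From now on $f_0$ is as in Theorem 1. By Proposition 4(a), its mean curvature is not constant, so $\ell(f_0)$ is defined.

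**Short-time existence and uniqueness.** This is the usual argument. Write $f=f_0+u\nu_0$. Up to tangential reparametrization, (1) becomes $\partial_tu=\xi/\langle\nu,\nu_0\rangle$. After integration by parts, the numerator of $\ell$ is
$$\int\big(|A^0|^2H(H-h)-|\nabla H|^2\big).$$
So $\ell$ and $h$ are smooth functions of $u\in C^3$ near $0$. Using the connection of $f_0$, the equation takes the form
$$\partial_tu+g^{ij}g^{kl}\nabla^4_{ijkl}u=R\big(x,u,\dots,\nabla^3u,\ell(u),h(u)\big),\qquad u(0)=0,$$
where $g=g(x,u,\nabla u)$ and $R$ are smooth. It is strictly parabolic, and its nonlocal terms are of lower order.

Linear Schauder estimates and the contraction principle in $C^{4+\gamma,1+\gamma/4}$, $0<\gamma<1$, give a unique solution for a short time. Since $\ell$ and $h$ are constant in space, differentiating the equation first in space and then in time shows that $u$ is smooth. An ordinary differential equation determines the unique reparametrization with normal velocity. Conversely, every smooth solution of (1) is such a graph for a short time.

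Thus (1) has a unique maximal solution $f_t$, $0\le t<T$.

**Energy decay.** The definition of $\ell$ gives $\int(H-h)\xi=0$. So, by (4),
$$\mathcal I\equiv\sigma,\qquad\mathcal W_0'=-\|\xi\|_2^2,\qquad\int_0^T\|\xi\|_2^2\,dt\le8\pi .\tag{9}$$
If $\xi\equiv0$ at $t=0$, the solution is constant in time, and only Step 4 of Section 6 is needed. Otherwise the energy drops immediately. After a shift in time we may therefore assume
$$\mathcal W(f_0)<\min\{4\pi/\sigma,\,8\pi\}.\tag{10}$$

Below, positive constants $c,C$ may depend on $f_0$ and on the order of differentiation, but never on $t$. Put
$$a(t)=\|A\|_\infty,\qquad b(t)=\mathcal A\,a^2,\qquad B(t)=\max_{[0,t]}b .$$
The quantity $b$ is scale invariant. By (2), we have $8\pi\le\|A\|_2^2\le24\pi$, and hence $b\ge8\pi$. Since $h^2\mathcal A=16\pi/\sigma$, we also have
$$|h|\le Ca,\qquad\|H-h\|_2\le C,\qquad|\mathcal A'|\le C\|\xi\|_2 .\tag{11}$$

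**Lemma 5** (cf. [R1, Lemmas 4.1 and 4.2]). *Along the flow, $\|H-h\|_2\ge c$ and*
$$|\ell|+\|\mathcal E\|_2\le C\big(\|\xi\|_2+a^2b^{-1/2}\big).$$

*Proof.* By the Cauchy–Schwarz inequality and (10),
$$\Big|\int(H-h)\Big|\ge\sqrt{\mathcal A}\,\Big(\sqrt{16\pi/\sigma}-\sqrt{4\mathcal W}\Big)\ge c\sqrt{\mathcal A}.$$
This implies the first claim. Integrating the formula for $\xi$ gives
$$\ell\int(H-h)=\int\xi+\int|A^0|^2H .$$
The right side has modulus at most $\sqrt{\mathcal A}\,\|\xi\|_2+Ca$. Since $a/\sqrt{\mathcal A}=a^2b^{-1/2}$, this bounds $\ell$. Finally, $\|\mathcal E\|_2\le\|\xi\|_2+C|\ell|$ by (11). ∎

## 5. Curvature bounds

Let $\hat f_t$ be $f_t$ rescaled to have area $B(t)$. Its curvature satisfies $|A|^2\le b/B\le1$.

**Lemma 6.** *The immersions $\hat f_t$ satisfy $\|\nabla^mA\|_2+\|\nabla^mA\|_\infty\le C_m$ for all $m\ge0$ and $t<T$.*

*Proof.* We work first with the unscaled flow. Fix $m\ge1$ and put $N_k=\|\nabla^kA\|_2$. Let $*$ denote metric contractions of tensor products. Write $P^k_r$ for any universal linear combination of terms $\nabla^{i_1}A*\dots*\nabla^{i_r}A$ with $i_1+\dots+i_r=k$. By (T1) and Hölder's inequality,
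$$\|P^k_r\|_2\le Ca^{r-1}N_k .\tag{12}$$

By (3), the time derivative of the connection is linear in $\nabla(\xi A)$. So, by induction,
$$\partial_t\nabla^mA=\nabla^{m+2}\xi+\sum_{j=0}^m\nabla^j\xi*P_2^{m-j},\qquad\text{where }\ \xi=-\Delta H+P^0_3+\ell P^0_1-\ell h .$$
By the Codazzi, Ricci and Gauss identities, $\nabla^{m+4}A$ is totally symmetric up to terms $P_3^{m+2}$. Taking two traces gives, in an orthonormal frame,
$$\nabla^{m+2}\Delta H=\sum_{i,j}\nabla_j\nabla_i\nabla_i\nabla_j(\nabla^mA)+P_3^{m+2}.$$

Now differentiate $N_m^2$ and integrate by parts twice. The variations of $g$ and $\mu$ contribute $\xi A*\nabla^mA*\nabla^mA$, which has the same form as the term from $j=0$ above. Using (11) and (12), we obtain
$$\begin{aligned}(N_m^2)'+2N_{m+2}^2&=\int\big(P_3^{m+2}+P_5^m+\ell P_1^{m+2}+\ell P_3^m+\ell hP_2^m\big)*\nabla^mA\\&\le C(a^2+|\ell|)(N_{m+2}+a^2N_m)N_m .\end{aligned}$$
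By Young's inequality and Lemma 5,
$$(N_m^2)'+N_{m+2}^2\le C\big(\|\xi\|_2^2+a^4\big)N_m^2 .$$

Pass to the scale invariant quantities $y_k=\mathcal A^kN_k^2$. By (11), $|\mathcal A'|/\mathcal A\le C(\|\xi\|_2^2+\mathcal A^{-2})$. By (T1) and $N_0\le C$, we have $y_{m+2}\ge c\,y_m^{1+2/m}$. Therefore
$$y_m'\le C\|\xi\|_2^2\,y_m+\mathcal A^{-2}\big(Cb^2-c\,y_m^{2/m}\big)y_m .$$
Fix $\tau<T$. On $[0,\tau]$ the last term is nonpositive whenever $y_m\ge C'B(\tau)^m$, for a suitable constant $C'$. Gronwall's inequality and (9) give
$$y_m(\tau)\le C\max\{y_m(0),\,C'B(\tau)^m\}\le CB(\tau)^m .$$
This is the $L^2$ bound for $\hat f_\tau$. The $L^\infty$ bounds follow from (T2) with $\Lambda=1$. ∎

**Proposition 7.** *The function $B$ is bounded on $[0,T)$.*

*Proof.* Call $t$ a *record time* if $b(t)=B(t)$. At such a time $\hat f_t=a f_t$.

*Step 1. There are $B_0$ and $c>0$ such that $\|\xi\|_2\ge ca^2$ at every record time with $b\ge B_0$.*

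Suppose not. Then there are record times $t_k$ at which $b\to\infty$ and $\|\xi\|_2/a^2\to0$. By Lemma 5, also $\|\mathcal E\|_2/a^2\to0$. The rescaled surfaces $\hat f_{t_k}$ thus satisfy
$$\max|A|=1,\qquad\mathcal A\to\infty,\qquad\|\mathcal E\|_2\to0 .$$
Translate them so that a point $p_k$ with $|A|(p_k)=1$ is mapped to the origin. By Lemma 6 and (6), we can apply (T3) and obtain a proper limit immersion $\hat f:M\to\mathbb R^3$. By properness, the points $\phi_k^{-1}(p_k)$ subconverge to a point $p$, and $|A|(p)=1$. Replace $M$ by the component containing $p$.

The maps $\phi_k$ show that $M$ is planar and orientable. By smooth convergence, (10) and Lemma 6, the limit satisfies
$$\mathcal E=0,\qquad|A|\le1,\qquad\int|A^0|^2\le\mathcal W_0(f_0)<8\pi,\qquad\nabla H\in L^2 .$$
It is also parabolic. Indeed, the functions $\eta_j=\min\{1,(2-\log|\hat f|/\log j)_+\}$ have compact support. Summing the bound $\mu(\{|\hat f|<r\})\le8\pi r^2$ over dyadic annuli gives $\|\nabla\eta_j\|_2^2\le C/\log j$.

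By Proposition 4(b), $A^0\equiv0$. As $|A|(p)=1$, the image of $\hat f$ lies in a round sphere, so $M$ is compact by properness. For large $k$, the set $\phi_k(M)$ is then open and closed in $S^2$, hence equal to $S^2$. So the areas of $\hat f_{t_k}$ converge to the finite area of $\hat f$. This is a contradiction.

*Step 2. Growth of $B$ costs energy.*

Let $t$ be a record time with $b\ge B_0$. Lemma 6 says that $|\nabla^mA|\le Ca^{m+1}$ on $f_t$. By (11), Lemma 5 and Step 1,
$$|\nabla^m\xi|\le C(a^2+|\ell|)\,a^{m+1}\le C\|\xi\|_2\,a^{m+1}.$$
Using (3), (11) and Step 1 again, we find at every point of $S^2$ that
$$\big|\partial_t(\mathcal A|A|^2)\big|\le C\mathcal A\big(a|\nabla^2\xi|+a^3|\xi|\big)+Ca^2\|\xi\|_2\le Cb\,a^2\|\xi\|_2\le CB\|\xi\|_2^2 .$$

The function $B$ is locally Lipschitz, and it is constant near any time that is not a record time. Let $t>0$ be a record time at which $B$ is differentiable, and let $p$ maximize $|A|$ at time $t$. The function $B-\mathcal A|A|^2(\cdot,p)$ is nonnegative and vanishes at $t$. Hence $B'(t)=\partial_t(\mathcal A|A|^2)(t,p)$.

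It follows that $B'\le C\|\xi\|_2^2B$ almost everywhere on $\{B\ge B_0\}$. By (9), $B$ is bounded. ∎

Combining Lemma 6 and Proposition 7, we obtain for the unscaled flow
$$\|\nabla^mA\|_\infty\le C_m\,\mathcal A^{-(m+1)/2}\qquad(m\ge0,\ 0\le t<T).\tag{13}$$

## 6. Convergence

**Lemma 8.** *Let $f_*$ be a smooth immersed sphere with $\mathcal I=\sigma$, $H\not\equiv h$ and $\xi=0$. There are $\theta\in(0,\frac12]$ and $C$ such that*
$$|\mathcal W_0(f)-\mathcal W_0(f_*)|^{1-\theta}\le C\|\xi(f)\|_2$$
*for every immersion $f$ with $\mathcal I(f)=\sigma$ that is sufficiently close to $f_*$ in $C^\infty$.*

*Proof.* After reparametrization, such an $f$ is a normal graph $f_u=f_*+u\nu_*$ with $u$ small in $C^4$. Let $X=W^{4,2}(S^2)\times\mathbb R$ and $Y=L^2(\mu_*)\times\mathbb R$, and consider the Lagrangian
$$F(u,\lambda)=\mathcal W_0(f_u)-\lambda\log\big(\mathcal I(f_u)/\sigma\big).$$
By (4), its gradient in $Y$ is
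$$G(u,\lambda)=\left(\Big[\mathcal E-\frac{3\lambda}{\mathcal A}(H-h)\Big]\langle\nu,\nu_*\rangle\frac{d\mu}{d\mu_*},\ -\log\frac{\mathcal I}{\sigma}\right),$$
where unstarred quantities refer to $f_u$. It vanishes at $x_*=(0,\ell_*\mathcal A_*/3)$.

In dimension two, $W^{3,2}\subset C^1$ and $W^{2,2}\subset C^0$ are Banach algebras. In these algebras, taking reciprocals and square roots of positive functions are analytic operations. Hence, for small $u\in W^{4,2}$, the following depend analytically on $u$:

- $g$, $g^{-1}$, $\nu$ and $d\mu/d\mu_*$, in $W^{3,2}$;
- $A$ and $H$, in $W^{2,2}$;
- $\mathcal E$, in $L^2$;
- the numbers $\mathcal A$, $\mathcal V$ and $\mathcal W_0$.

So $F$ and $G$ are analytic near $x_*$.

By (3), the linearization of $H$ in the direction $v$ is $\Delta v+|A|^2v$. Thus $G'(x_*)$ differs from the isomorphism $(v,\tau)\mapsto(\Delta^2v+v,\tau)$ by terms of lower order or finite rank. These are compact, so $G'(x_*)$ is Fredholm of index zero.

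Apply (T4) at $(u,\lambda)$ with $\lambda=\ell(f)\mathcal A(f)/3$, a point close to $x_*$. Since $\mathcal I(f)=\sigma$, we have there $F=\mathcal W_0(f)$ and $\|G\|_Y\le C\|\xi(f)\|_2$. ∎

**Proof of Theorem 1.** Put
$$\delta(t)=\mathcal W_0(f_t)-\lim_{\tau\to T}\mathcal W_0(f_\tau).$$
Then $\delta'=-\|\xi\|_2^2$, and $\delta(t)\to0$ as $t\to T$.

*Step 1. There are $\theta\in(0,\frac12]$ and $t_0<T$ such that*
$$\delta^{1-\theta}\le\mathcal A\,\|\xi\|_2\qquad\text{on }[t_0,T).\tag{14}$$

Otherwise there are times $t_k\to T$ at which $\mathcal A\|\xi\|_2<\delta^{1-1/k}$. In particular, $\delta(t_k)>0$, and the scale invariant quantity $\mathcal A\|\xi\|_2$ tends to zero along $t_k$. Rescale $f_{t_k}$ to area one. By (13) and (T3), after translation and reparametrization a subsequence converges smoothly to an immersed sphere $f_*$.

This limit has $\mathcal I=\sigma$ and, by Lemma 5, $H\not\equiv h$. Hence $\xi(f_*)=0$. Moreover, $\delta(t_k)=\mathcal W_0(f_{t_k})-\mathcal W_0(f_*)$. Lemma 8 now gives
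$$\delta(t_k)^{1-\theta}\le C\,\delta(t_k)^{1-1/k}$$
for a fixed $\theta>0$. This is impossible, since $\delta(t_k)\to0$.

*Step 2. We have*
$$c\le\mathcal A\le C\qquad\text{and}\qquad\int_0^T\|\xi\|_2^{1-\theta}\,dt<\infty .\tag{15}$$

If $\delta$ vanishes at some time, then $\xi\equiv0$ from then on, and (15) is clear. Otherwise (11) and (14) give, on $[t_0,T)$,
$$|(\log\mathcal A)'|\le C\,\frac{\|\xi\|_2^2}{\mathcal A\|\xi\|_2}\le-C\,\delta'\,\delta^{\theta-1}.$$
The right side is integrable, which proves the bounds on the area. Now (14) gives $\|\xi\|_2\ge c\,\delta^{1-\theta}$, so
$$\|\xi\|_2^{1-\theta}=\frac{\|\xi\|_2^2}{\|\xi\|_2^{1+\theta}}\le-C\,\delta'\,\delta^{\theta^2-1}.$$
This is integrable as well.

*Step 3. The flow converges smoothly and $T=\infty$.*

By (13) and (15), every $\nabla^mA$ is uniformly bounded. So are $h$ and $\ell$, by their definitions and the bound $\|H-h\|_2\ge c$. Hence $\|\nabla^k\xi\|_2\le C_k$ for all $k$. Applying (T2), and then (T1) with $k\ge(m+2)/\theta$, we get
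$$\|\nabla^m\xi\|_\infty\le C_m\|\xi\|_2^{1-\theta}.$$
The derivatives of $\nu$ are bounded, because $d\nu=-df\circ A$ and $\nabla^2f=A\nu$. By (15), all covariant derivatives of $\partial_tf=\xi\nu$ and of $\partial_tg=-2\xi A$ therefore have sup norms that are integrable over $[0,T)$. In particular, the metrics $g(t)$ are uniformly equivalent to $g(0)$.

To pass to a fixed connection, let $\bar\nabla$ be the connection of $g(0)$ and put $Z=\nabla-\bar\nabla$. If $\bar\nabla^jZ$ is bounded for all $j<m$, then
$$|\bar\nabla^mS|\le C\sum_{j\le m}|\nabla^jS|$$
for tensors $S$ of any fixed type. Take $S=\partial_tZ$, which is linear in $\nabla\partial_tg$, and integrate in time. This bounds $\bar\nabla^mZ$, so by induction the inequality holds for all $m$. Applying it to the components of $\partial_tf$ gives
$$\int_0^T\|\partial_tf\|_{C^m(S^2,g(0))}\,dt<\infty\qquad\text{for all }m.$$

Thus $f_t$ converges smoothly as $t\to T$. The limit $f_T$ is an immersion because the metrics are uniformly equivalent. It satisfies $\mathcal I=\sigma$ and $H\not\equiv h$. If $T$ were finite, short-time existence from $f_T$ would extend the flow. Hence $T=\infty$, and (9) implies $\xi(f_\infty)=0$.

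*Step 4. The multipliers are nonzero.*

This step also covers a stationary solution, for which $f_\infty=f_0$. The equation $\xi(f_\infty)=0$ is the equation in Theorem 1, with $\lambda_1=\ell$ and $\lambda_2=-\ell h$. Here $h\ne0$.

If $\ell=0$, then $f_\infty$ is an immersed sphere with $\mathcal E=0$ and $\mathcal W_0\le8\pi$. Proposition 4(b) gives $\mathcal I(f_\infty)=1$, contrary to $\sigma<1$. Therefore $\lambda_1\ne0$ and $\lambda_2\ne0$. ∎
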